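\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Varieties in the derived category]{On varieties in the derived category of a moduli space of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

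\begin{abstract}
Let $X$ be a non-singular complex projective curve of genus $g\geq 2$ with Jacobian $J$, and $M$ a moduli space of stable bundles on $X$ with coprime rank and degree and fixed determinant. The Poincar\'e bundle is known to embed the derived category of $X$ in that of $M$. We show that no other curve of positive genus admits such an embedding, and that an abelian variety which admits one is derived equivalent to a power of $J$. No generality assumption is made on $X$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
We work over $\CC$ and fix a non-singular projective curve $X$ of genus $g \geq 2$, with Jacobian $J$. Given $n\geq 2$ and a line bundle $L$ of degree prime to $n$, we write $M=M(n,L)$ for the moduli space of stable bundles of rank $n$ and determinant $L$, and $\cU$ for a Poincar\'e bundle on $X\times M$. The bounded derived category of coherent sheaves on a variety $Z$ is denoted by $D^b(Z)$.

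By the work of Narasimhan and Ramanan \cite{nr} and of Lange and Newstead \cite{ln}, the bundles $\cU|\{x\}\times M$ identify $X$ with a component of a moduli space of stable bundles on $M$. This was later strengthened: the Fourier--Mukai functor
$$
D^b(X)\ra D^b(M)
$$
with kernel $\cU$ is fully faithful. See \cite{na,fk} for rank 2, \cite{bm} for degree 1 and large genus, and \cite{lm1} for the general case. Lee and Moon \cite{lm2} also embedded the derived categories of the symmetric powers $S^mX$ for $n>2m$, and that of $J$ for $n>2g$.

It is natural to ask which other varieties occur in this way. Since $M$ is a Fano variety, the answer bears on Bondal's question whether the derived category of every non-singular projective variety embeds in that of a Fano variety, which is raised for abelian varieties in \cite{lm2}. Rational motives suggest that many varieties might occur. Every curve dominated by $X$ contributes a summand to the motive of $M$, and every abelian variety is an isogeny factor of some Jacobian. For derived categories the situation turns out to be rigid.\\

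\noindent
{\bf Theorem}
{\it Let $Z$ be a connected non-singular projective variety of dimension $m\geq 1$ which admits a fully faithful exact functor $D^b(Z)\ra D^b(M)$.

{\em (a)} If $Z$ is a curve of positive genus, then $Z\simeq X$.

{\em (b)} If $Z$ is an abelian variety, then $D^b(Z)\simeq D^b(J^k)$ for some $k\leq n-1$. If moreover $\End (J)=\ZZ$, then $Z\simeq J^k$.

{\em (c)} If $H^0(Z,T_Z)=0$, then $\Pic^0(Z)\simeq J^k$ for some $k\geq 0$.

{\em (d)} If $p_g(Z)>0$, then $m\leq (n-1)g$ and $p_g(Z)\geq \binom{g}{r}$, where $r$ is the remainder of $m$ on division by $g$.}\\

Note that (c) gives an isomorphism and not merely an isogeny. By (a) and \cite{lm1}, if $M'$ is a moduli space of the same kind on a curve $X'$, of any rank, then an embedding $D^b(M')\ra D^b(M)$ forces $X'\simeq X$. By (b) and \cite{lm2}, an abelian variety with endomorphism ring $\ZZ$ occurs for some $X$, $n$ and $L$ if and only if it is the Jacobian of a curve of genus at least 2. In particular, these moduli spaces cannot answer Bondal's question for a very general principally polarized abelian variety of dimension at least 4. The bound on $p_g$ in (d) is attained by $S^mX$ for $m\leq g$. It shows that a variety with trivial canonical bundle can occur only if its dimension is divisible by $g$.

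It is conjectured (see \cite{lm2}) that $D^b(M)$ has a semiorthogonal decomposition into pieces built from $J$ and the $S^mX$. The theorem does not establish this conjecture, nor does it decide Bondal's question. It is also not a formal consequence of the conjecture, since semiorthogonal decompositions do not satisfy a Jordan--H\"older theorem.

The idea of the proof is that the integral symplectic group of $X$ acts on the cohomology of $Z$. Behind this lies the principle that semiorthogonal components deform with the ambient variety \cite{bor}. We use it in the infinitesimal form developed by Toda \cite{to} and by Addington and Thomas \cite{at}. Relations between semiorthogonal components and intermediate Jacobians were studied earlier in \cite{bt}. The last step of the proof of (a) is close to the work of de Gaay Fortman and Schreieder \cite{gs} on Jacobians isogenous to a power of a very general Jacobian.

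Section 2 describes the action of the symplectic group on the cohomology of $M$. In Section 3 we transport this action to $Z$ and deduce (c) and (d). Parts (b) and (a) are proved in Sections 4 and 5.

\section{The symplectic action on $H^*(M)$}

\noindent
Cohomology has complex coefficients unless others are indicated. For a non-singular projective variety $Y$, let $h_Y$ be the derivation of $H^*(Y)$ which equals $p-q$ on $H^{p,q}(Y)$. Put
$$
HT^2(Y)=H^2(\cO_Y)\oplus H^1(T_Y)\oplus H^0(\wedge^2T_Y).
$$
An element $\kappa\in HT^2(Y)$ acts on $H^*(Y)=\bigoplus H^q(\Omega^p_Y)$ by cup product and contraction, and we call this operator $\iota_\kappa$. Finally let
$$
K(Y)=\{\ch(e)\sqrt{\td_Y} \mid e\in K^0_{\rm top}(Y)\oplus K^1_{\rm top}(Y)\}.
$$
This is a lattice in $H^*(Y,\QQ)$.

Write $H=H^1(X,\ZZ)$, with intersection form $\langle\, ,\rangle$. Let $G$ be the symplectic group of $H$, regarded as an algebraic group, and $\fg$ its complex Lie algebra. We let $G$ act trivially on $H^0(X)$ and $H^2(X)$. Then $h_X$ and the operators $\iota_\eta$ for $\eta\in H^1(T_X)$ are elements of $\fg$. The following lemma is essentially well known.

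\begin{lemma}\label{lem2.1}
There is an algebraic action of $G$ on the graded ring $H^*(M,\QQ)$ such that\\
{\em (a)} $G(\ZZ)$ preserves $K(M)$;\\
{\em (b)} $h_X$ acts as $h_M$, and its eigenvalues are at most $(n-1)g$;\\
{\em (c)} for each $\eta\in H^1(T_X)$, the element $\iota_\eta\in\fg$ acts as $\iota_\xi$ for some $\xi\in H^1(T_M)$.\\
The action is locally constant when $(X,L)$ varies in a family.
\end{lemma}

\begin{proof}
Let $\gamma_r\in H^{2r}(X\times M,\QQ)$ be the components of the class $\ch(\cU)\exp(-c_1(\cU)/n)$. They depend only on the topological projective bundle $\PP(\cU)$, and they are polynomials in $\gamma_2,\ldots,\gamma_n$. Choose a basis $e_j$ of $H$ and write
$$
\gamma_r=1\otimes a_r+\sum_j e_j\otimes b_{r,j}+[pt]\otimes f_r .
$$
By \cite[Section 9]{ab}, the classes $a_r,b_{r,j},f_r$ with $2\leq r\leq n$ generate $H^*(M,\QQ)$. Let $G$ act on the free graded-commutative algebra on these symbols by fixing $a_r$ and $f_r$ and transforming the $b_{r,j}$ like the basis dual to $e_j$.

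By the theorem of Narasimhan and Seshadri, $M$ is the space of conjugacy classes of representations in $SU(n)$ of the fundamental group of $X$ minus a disc, with prescribed central monodromy round the boundary. Topologically $\PP(\cU)$ is the tautological family of flat projective bundles. Hence a diffeomorphism $\phi$ of $X$ which is the identity on the disc induces a diffeomorphism $\phi_M$ of $M$ such that $\phi\times\phi_M$ preserves every $\gamma_r$. Every element of $G(\ZZ)$ comes from such a $\phi$. So $G(\ZZ)$ preserves the ideal of relations and acts on $H^*(M,\QQ)$ through the maps $\phi_M^*$. As $G(\ZZ)$ is Zariski dense in $G$, we obtain an action of $G$. It is characterized by the invariance of the $\gamma_r$, and is therefore locally constant in families.

The maps $\phi_M^*$ preserve the image of the topological Chern character. By Grothendieck--Riemann--Roch, $\ch(T_M)$ is obtained by integrating over $X$ a polynomial in the $\gamma_r$ and $[pt]$. So $\td_M$ is invariant, which proves (a).

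Since $\gamma_r$ has type $(r,r)$, it is killed by $h_X\otimes 1+1\otimes h_M$. Thus $h_M$ and the action of $h_X\in\fg$ are derivations which agree on the generators. Over $\CC$ we can choose generators which are eigenvectors. Those with positive eigenvalue are $(n-1)g$ classes of odd degree and eigenvalue 1. This proves (b).

For (c), choose a family of pairs $(X_t,L_t)$ such that $X_t$ has Kodaira--Spencer class $\eta$, and let $\xi$ be the Kodaira--Spencer class of the family of moduli spaces. The classes $\gamma_r$ remain of type $(r,r)$, so they are killed by $\iota_\eta\otimes 1+1\otimes\iota_\xi$. We conclude as for (b).
\end{proof}

\begin{lemma}\label{lem2.2}
Let $\fg'\subset\fg$ be a complex Lie subalgebra which is stable under complex conjugation and contains $\iota_\eta$ for all $\eta\in H^1(T_X)$. Then $\fg'=\fg$.
\end{lemma}

\begin{proof}
Identify $\fg$ with $S^2H_\CC$. Up to a non-zero constant, $[u^2,w^2]$ is equal to $\langle u,w\rangle uw$. For $x\in X$, let $u_x\in H^{0,1}=H^0(K_X)^*$ be evaluation at $x$ in some local coordinate. If $\eta\in H^1(T_X)=H^0(K_X^2)^*$ is evaluation at $x$, then $\iota_\eta$ is a non-zero multiple of $u_x^2$. So $\fg'$ contains $u_x^2$ and $\bar u_y^2$ for all $x,y\in X$.

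Fix $y$. Then $\bar u_y$ is a non-zero holomorphic 1-form, so $\langle u_x,\bar u_y\rangle\neq 0$ for all but finitely many $x$. For these $x$ we get $u_x\bar u_y\in\fg'$, and these $u_x$ span $H^{0,1}$. Varying $y$, we see that $\fg'$ contains $H^{0,1}\cdot H^{1,0}\simeq\mathfrak{gl}_g$. The remaining summands $S^2H^{0,1}$ and $S^2H^{1,0}$ of $\fg$ are irreducible under $\mathfrak{gl}_g$, and $\fg'$ meets both non-trivially.
\end{proof}

\begin{lemma}\label{lem2.3}
Let $N$ be a $G(\ZZ)$-stable lattice in a finite-dimensional algebraic representation of $G$ over $\QQ$, on which $h_X$ has only the eigenvalues $\pm1$. Then
$$
N\simeq H\otimes\Lambda
$$
equivariantly, for a lattice $\Lambda$ with trivial action. Any invariant unimodular bilinear form on $N$ is equal to $\langle\, ,\rangle\otimes b$ for a unimodular bilinear form $b$ on $\Lambda$.
\end{lemma}

\begin{proof}
On the irreducible representation with highest weight $\lambda_1\geq\cdots\geq\lambda_g\geq0$, the largest eigenvalue of $h_X$ is $\sum\lambda_i$. Hence $N_\QQ=H\otimes W$ for a vector space $W$ with trivial action.

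The subring of $\End(H)$ generated by $G(\ZZ)$ contains the maps $t_u=\langle\,\cdot\,,u\rangle u$ for $u\in H$. For members $u,v$ of a symplectic basis, choose $w\in H$ with $\langle v,w\rangle=\pm1$ and $\langle w,u\rangle=\pm1$. Then $t_ut_wt_v=\pm\langle\,\cdot\,,v\rangle u$. So the subring contains all elementary matrices and equals $\End(H)$. It follows that $N=H\otimes\Lambda$ for a lattice $\Lambda\subset W$. By Schur's lemma an invariant form is $\langle\, ,\rangle\otimes b$ for some $b$. As $\langle\, ,\rangle$ is unimodular, this form is integral and unimodular only if $b$ is.
\end{proof}

\section{The symplectic action on $H^*(Z)$}

\noindent
From now on, $\Phi:D^b(Z)\ra D^b(M)$ is a fully faithful exact functor. By Orlov's theorem, $\Phi$ is the Fourier--Mukai functor of a unique perfect complex $\cK$ on $Z\times M$ (see \cite[Chapter 5]{hu}). We recall three facts.

\smallskip
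(i) The correspondence $\ch(\cK)\sqrt{\td_{Z\times M}}$ defines a map
$$
\Phi^H:H^*(Z,\QQ)\ra H^*(M,\QQ).
$$
It preserves the parity of the degree, satisfies $h_M\Phi^H=\Phi^Hh_Z$, and is compatible with composition of functors \cite[Chapter 5]{hu}. By the Riemann--Roch theorem of Atiyah and Hirzebruch, it maps $K(Z)$ into $K(M)$ (compare \cite[Section 2]{at}). The same holds for any Fourier--Mukai functor.

\smallskip
(ii) Since $\Phi$ is fully faithful, convolution with $\cK$ gives isomorphisms from Hochschild cohomology,
\begin{equation}\label{eq1}
HH^i(Z)\stackrel{\sim}{\longrightarrow}\Ext^i(\cK,\cK).
\end{equation}
Convolution on the other side then gives a map $HH^*(M)\ra HH^*(Z)$. With respect to it, the map $HH_*(Z)\ra HH_*(M)$ induced by $\Phi$ is a homomorphism of $HH^*(M)$-modules \cite[Section 6]{at}.

\smallskip
(iii) The Hochschild--Kostant--Rosenberg isomorphisms, twisted by the square root of the Todd class, identify $HH^2(Y)$ with $HT^2(Y)$ and $HH_*(Y)$ with $H^*(Y)$. They take the module structure to the operators $\iota_\kappa$ \cite{crv}, and the map induced by $\Phi$ to $\Phi^H$ \cite{ms}.

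\smallskip
It follows from (ii) and (iii) that for every $\xi\in H^1(T_M)$ there is a $\kappa\in HT^2(Z)$ with
\begin{equation}\label{eq2}
\iota_\xi\circ\Phi^H=\Phi^H\circ\iota_\kappa .
\end{equation}

\begin{proposition}\label{prop3.1}
The map $\Phi^H$ is injective and its image is stable under $G$. The resulting action of $G$ on $H^*(Z,\QQ)$ preserves parity, and\\
{\em (a)} $G(\ZZ)$ preserves $K(Z)$;\\
{\em (b)} $h_X$ acts as $h_Z$;\\
{\em (c)} for each $\eta\in H^1(T_X)$, the element $\iota_\eta\in\fg$ acts as $\iota_\kappa$ for some $\kappa\in HT^2(Z)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be the right adjoint of $\Phi$. It is a Fourier--Mukai functor and $\Psi^H\Phi^H=\mbox{id}$. Hence $\Phi^H$ is injective and, by (i),
\begin{equation}\label{eq3}
\Phi^H(K(Z))=K(M)\cap \Phi^H(H^*(Z,\QQ)).
\end{equation}
The image of $\Phi^H$ is defined over $\QQ$, so its stabilizer in $\fg$ is stable under conjugation. By (\ref{eq2}) and Lemma \ref{lem2.1} (c), the stabilizer contains every $\iota_\eta$. So it equals $\fg$ by Lemma \ref{lem2.2}, and the connected group $G$ preserves the image. Now (a), (b) and (c) follow from Lemma \ref{lem2.1} together with (\ref{eq3}), (i) and (\ref{eq2}) respectively.
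\end{proof}

This action need not respect the grading or the cup product of $H^*(Z)$. We therefore also use the action by conjugation on $\End(H^*(Z))$.

\begin{lemma}\label{lem3.2}
Let $N_\QQ\subset\End(H^*(Z,\QQ))$ be a subspace whose complexification $N_\CC$ satisfies $[\iota_\kappa,N_\CC]\subset N_\CC$ for all $\kappa\in HT^2(Z)$. Then $G$ preserves $N_\QQ$, and $G(\ZZ)$ preserves the lattice
$$
N=\{x\in N_\QQ\mid xK(Z)\subset K(Z)\}.
$$
\end{lemma}

\begin{proof}
By Proposition \ref{prop3.1} (c), Lemma \ref{lem2.2} applies to the stabilizer of $N_\CC$ in $\fg$. The second assertion follows from Proposition \ref{prop3.1} (a).
\end{proof}

{\it Proof of part} (c) {\it of the Theorem}. Let $N_\QQ$ be the space of operators $m_a$ of multiplication by classes $a\in H^1(Z,\QQ)$. For $\kappa=(\beta,\mu,\pi)\in HT^2(Z)$ and $a\in H^1(Z)$ we have
$$
[\iota_\beta,m_a]=0,\qquad [\iota_\mu,m_a]=m_{\iota_\mu a}.
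$$
Moreover $[\iota_\pi,m_a]$ is, up to sign, contraction with the vector field $\pi(a^{1,0})$, which is zero by hypothesis. So Lemma \ref{lem3.2} applies.

We claim that $N=H^1(Z,\ZZ)$. An integral class $a$ is pulled back from the circle, so it is the Chern character of an element of $K^1_{\rm top}(Z)$, and $m_a$ preserves $K(Z)$. Conversely, if $m_a$ preserves $K(Z)$, then $a\sqrt{\td_Z}\in K(Z)$. Thus $a$ is the component of degree 1 of a Chern character, and is integral.

Since $[h_Z,m_a]=m_{h_Za}$, the element $h_X$ acts on $N_\CC=H^1(Z)$ as $h_Z$. Lemma \ref{lem2.3} now gives an isomorphism $H^1(Z,\ZZ)\simeq H^k$ which takes $h_Z$ to $h_X$. This is an isomorphism of integral Hodge structures, so $\Pic^0(Z)\simeq J^k$. \hfill$\square$\\

{\it Proof of part} (d) {\it of the Theorem}. The largest eigenvalue of $h_Z$ is $m$, and its eigenspace is $H^{m,0}(Z)$. Lemma \ref{lem2.1} (b) gives $m\leq (n-1)g$.

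The centralizer $GL_g$ of $h_X$ acts on $H^{m,0}(Z)$. This space is the sum of the top eigenspaces of those irreducible $G$-summands of $H^*(Z)$ whose highest weight $\lambda$ is a partition of $m$. Each such eigenspace is the irreducible representation of $GL_g$ with highest weight $\lambda$. Write $m=ag+r$. Every partition of $m$ into at most $g$ parts dominates the one with $r$ parts $a+1$ and $g-r$ parts $a$. So the latter is a weight of $H^{m,0}(Z)$, as are its $\binom gr$ permutations. \hfill$\square$

\section{The case of abelian varieties}

\noindent
Now suppose that $Z$ is an abelian variety. Then
$$
K(Z)=H^*(Z,\ZZ)=\wedge^*H^1(Z,\ZZ).
$$
The lattice
$$
N(Z)=H^1(Z,\ZZ)\oplus H^1(Z,\ZZ)^*=H^1(Z\times\hat Z,\ZZ)
$$
acts faithfully on $K(Z)$ by exterior and interior products. We have $xy+yx=(x,y)$, where $(\, ,)$ is the natural unimodular symmetric form on $N(Z)$. By the theorem of Orlov and Polishchuk, two abelian varieties $Z$ and $Z'$ are derived equivalent if and only if there is a Hodge isometry $N(Z)\simeq N(Z')$ (see \cite{or} and \cite[Chapter 9]{hu}).\\

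{\it Proof of part} (b) {\it of the Theorem}. We have
$$
HT^2(Z)=\wedge^2\bigl(H^1(\cO_Z)\oplus H^0(T_Z)\bigr),
$$
so each $\iota_\kappa$ is a sum of products $xy$ with $x,y\in N(Z)_\CC$. Since
$$
[xy,z]=(y,z)x-(x,z)y
$$
for $z\in N(Z)_\CC$, Lemma \ref{lem3.2} applies to $N(Z)_\QQ$. Applying an operator in this space to $1$ and to $H^1(Z,\ZZ)$, we see that the lattice in that lemma is $N(Z)$. Conjugation preserves the form $(\, ,)$. Moreover $[h_Z,\,\cdot\,]$ has eigenvalues $\pm1$ on $N(Z)_\CC$ and defines its Hodge structure.

By Lemma \ref{lem2.3}, $N(Z)\simeq H\otimes\Lambda$ as a Hodge structure, with form $\langle\, ,\rangle\otimes b$. Here $b$ is unimodular and alternating, so $\Lambda$ is the sum of two isotropic sublattices of some rank $k$ which are dual to each other. Hence $N(Z)$ is the sum of two mutually dual isotropic Hodge substructures, one of which is $H^k=H^1(J^k,\ZZ)$. This gives a Hodge isometry $N(Z)\simeq N(J^k)$, and therefore $D^b(Z)\simeq D^b(J^k)$. Since $m=kg$, part (d) gives $k\leq n-1$.

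Finally, $H^1(Z,\ZZ)$ is the image of an idempotent endomorphism of the Hodge structure $H\otimes\Lambda$. If $\End(J)=\ZZ$, this idempotent lies in $\End(\Lambda)$. Then $H^1(Z,\ZZ)\simeq H^k$, that is $Z\simeq J^k$. \hfill$\square$

\section{Proof of the Theorem for curves}

\noindent
It remains to treat the case where $Z$ is a curve of positive genus. The odd part of $K(Z)$ is $H^1(Z,\ZZ)$. So Proposition \ref{prop3.1} and Lemma \ref{lem2.3} give a $G$-equivariant isomorphism
\begin{equation}\label{eq4}
H^1(Z,\ZZ)\simeq H\otimes\Lambda ,
\end{equation}
where $\Lambda$ has rank $k\geq 1$. In particular $Z$ has genus $kg\geq2$.

We have $HT^2(Z)=H^1(T_Z)$, and the operators $\iota_\kappa$ lie in the symplectic Lie algebra of $H^1(Z)$. By Proposition \ref{prop3.1} (c) and Lemma \ref{lem2.2}, $G$ preserves the intersection form of $Z$. This form is therefore $\langle\, ,\rangle\otimes b$ with $b$ symmetric and unimodular. The Riemann relations show that $b$ is positive definite.

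For any curve $C$, the polarized Hodge structure $H^1(C,\ZZ)\otimes(\Lambda,b)$ defines a principally polarized abelian variety, which we denote by $J(C)\otimes\Lambda$. Thus (\ref{eq4}) says that $J(Z)\simeq J\otimes\Lambda$. We want to show that $k=1$. For this we first deform $X$.

\begin{proposition}\label{prop5.1}
For every sufficiently small deformation $X_t$ of $X$ there is a non-singular curve $Z_t$ such that $J(Z_t)\simeq J(X_t)\otimes\Lambda$ as principally polarized abelian varieties.
\end{proposition}

\begin{proof}
Choose algebraic versal families for $X$ and $Z$, over non-singular bases $B$ and $B'$. After an \'etale base change we can extend $L$, and obtain a smooth projective family of moduli spaces $M_t$ over $B$. Let $\cS\ra B'\times B$ be the stack of perfect complexes on the fibres $Z_s\times M_t$ whose negative self-extensions vanish. By \cite{li} it is algebraic and locally of finite type. By (\ref{eq1}), $\cK$ is a point of $\cS$.

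We claim that $\cS\ra B$ is smooth at $\cK$. Let $A'\ra A$ be a surjection of local Artinian $\CC$-algebras with kernel of length one. Suppose given deformations $Z_A$, $M_A$ and $\cK_A$ over $A$, and a lifting $M_{A'}$ of $M_A$. Since $Z$ is a curve, $Z_A$ has a lifting $Z_{A'}$. The obstruction to extending $\cK_A$ to $Z_{A'}\times_{A'}M_{A'}$ lies in $\Ext^2(\cK,\cK)$, and is the product of the Atiyah and Kodaira--Spencer classes \cite{ht}. If we alter $Z_{A'}$ by $\kappa\in H^1(T_Z)$, the obstruction changes by the contraction of $\kappa$ with the Atiyah class of $\cK$. Up to sign this is the image of $\kappa$ under
$$
H^1(T_Z)=HH^2(Z)\ra\Ext^2(\cK,\cK)
$$
(see \cite{to} and \cite[Section 7]{at}). This map is surjective by (\ref{eq1}). So a suitable choice of $Z_{A'}$ makes the obstruction vanish, which proves the claim.

A smooth chart of $\cS$ therefore has a holomorphic section through $\cK$ over a small ball in $B$. We obtain families $Z_t$ and $\cK_t$ over this ball. Identify the cohomology groups of the fibres by parallel transport. Then the map $H^1(Z_t)\ra H^*(M_t)$ defined by $\cK_t$ does not depend on $t$, so it is injective and $G$-equivariant. By (i) of Section 3 it intertwines $h_{Z_t}$ with $h_{M_t}$. By Lemma \ref{lem2.1}, $h_{M_t}$ is the action of $h_{X_t}\in\fg$. Hence $h_{Z_t}=h_{X_t}\otimes 1$ under (\ref{eq4}), which is the assertion.
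\end{proof}

We also need a lemma on graphs. Let $\Gamma$ be a finite connected graph with oriented edges $e$, each with a real length $\ell_e>0$. Its {\it cycle lattice} is $H_1(\Gamma,\ZZ)$ with the form
$$
\Bigl(\sum x_ee,\sum y_ee\Bigr)\mapsto\sum\ell_ex_ey_e .
$$

\begin{lemma}\label{lem5.2}
If a cycle lattice is integral and unimodular, it has an orthonormal basis.
\end{lemma}

\begin{proof}
We make the usual reduction to 3-edge-connected graphs. An edge which disconnects $\Gamma$ lies on no cycle and can be contracted. Suppose there is no such edge but two edges $e,e'$ together disconnect $\Gamma$. Then $x_{e'}=\pm x_e$ on $H_1(\Gamma,\ZZ)$, so we can contract $e'$ and add its length to that of $e$. Neither operation changes the cycle lattice. We can therefore assume that $\Gamma$ stays connected after removing any set of at most two edges.

If $e$ is a loop, then $\ell_e$ is the square of a cycle. Otherwise, by Menger's theorem, the ends of $e$ are joined by two edge-disjoint paths avoiding $e$. Together with $e$ they form two cycles whose product is $\ell_e$. So every $\ell_e$ is a positive integer.

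By Kirchhoff's formula, the determinant of the cycle lattice is
$$
\sum_T\prod_{e\notin T}\ell_e ,
$$
where $T$ runs over the spanning trees. As this equals 1, there is only one spanning tree, and all edges outside it have length 1. An edge lying in every spanning tree disconnects $\Gamma$, so this tree has no edges. Thus $\Gamma$ consists of loops of length 1.
\end{proof}

{\it Proof of part} (a) {\it of the Theorem}. Consider the morphism of moduli stacks $\cM_g\ra\cA_{kg}$ given by $C\mapsto J(C)\otimes\Lambda$, and the Torelli morphism $\cM_{kg}\ra\cA_{kg}$. Their fibre product is of finite type. By Proposition \ref{prop5.1} it dominates $\cM_g$, so its image contains a dense Zariski open set.

Choose a one-parameter family $C_s$ of curves of genus $g$, with general member in this open set, which degenerates to an irreducible curve with one node. After a finite base change we obtain a family $Z_s$ of curves of genus $kg$ with stable reduction at $s=0$, and an isomorphism
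\begin{equation}\label{eq5}
H^1(Z_s,\ZZ)\simeq H^1(C_s,\ZZ)\otimes\Lambda
\end{equation}
of symplectic local systems on a punctured disc.

For a family of curves with stable central fibre, let $\tau$ be the monodromy, $\Gamma$ the dual graph of the central fibre, and $\delta_e$ the vanishing cycle of the node $e$. With a suitable sign convention, the Picard--Lefschetz formula gives
$$
\langle a,(\tau-1)a'\rangle=\sum_e\ell_e\langle a,\delta_e\rangle\langle a',\delta_e\rangle
$$
with positive integers $\ell_e$. The map $a\mapsto\sum\langle a,\delta_e\rangle e$ sends the first integral cohomology of a non-singular fibre onto $H_1(\Gamma,\ZZ)$. So the quotient of this symmetric form by its radical is the cycle lattice of $\Gamma$.

For the family $C_s$ the graph is a single loop, of some length $\ell$. The quotient for the right hand side of (\ref{eq5}) is therefore $(\Lambda,\ell b)$. Comparing with the left hand side and dividing all lengths by $\ell$, we see that $(\Lambda,b)$ is a cycle lattice. By Lemma \ref{lem5.2} it has an orthonormal basis.

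It now follows from (\ref{eq4}) that $J(Z)\simeq J^k$ with the product polarization. The theta divisor of a Jacobian is irreducible, so $k=1$. Hence $Z\simeq X$ by Torelli's theorem. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{at} N. Addington and R. Thomas: {\it Hodge theory and derived categories of cubic fourfolds}. Duke Math. J. 163 (2014).

\bibitem{ab} M. F. Atiyah and R. Bott: {\it The Yang--Mills equations over Riemann surfaces}. Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem{bm} P. Belmans and S. Mukhopadhyay: {\it Admissible subcategories in derived categories of moduli of vector bundles on curves}. Adv. Math. 351 (2019).

\bibitem{bor} P. Belmans, S. Okawa and A. T. Ricolfi: {\it Moduli spaces of semiorthogonal decompositions in families}. arXiv:2002.03303.

\bibitem{bt} M. Bernardara and G. Tabuada: {\it From semi-orthogonal decompositions to polarized intermediate Jacobians via Jacobians of noncommutative motives}. Mosc. Math. J. 16 (2016).

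\bibitem{crv} D. Calaque, C. A. Rossi and M. Van den Bergh: {\it C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}. Ann. of Math. 176 (2012).

\bibitem{fk} A. Fonarev and A. Kuznetsov: {\it Derived categories of curves as components of Fano manifolds}. J. London Math. Soc. 97 (2018).

\bibitem{gs} O. de Gaay Fortman and S. Schreieder: {\it Abelian varieties with no power isogenous to a Jacobian}. Compositio Math. 161 (2025).

\bibitem{hu} D. Huybrechts: {\it Fourier--Mukai transforms in algebraic geometry}. Oxford University Press (2006).

\bibitem{ht} D. Huybrechts and R. P. Thomas: {\it Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}. Math. Ann. 346 (2010); erratum 358 (2014).

\bibitem{ln} H. Lange and P. E. Newstead: {\it On Poincar\'e bundles of vector bundles on curves}. Manuscripta Math. 117 (2005).

\bibitem{lm1} K.-S. Lee and H.-B. Moon: {\it Derived category and ACM bundles of moduli space of vector bundles on a curve}. Forum Math. Sigma 11 (2023).

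\bibitem{lm2} K.-S. Lee and H.-B. Moon: {\it Derived categories of symmetric products and moduli spaces of vector bundles on a curve}. arXiv:2309.15412.

\bibitem{li} M. Lieblich: {\it Moduli of complexes on a proper morphism}. J. Algebraic Geom. 15 (2006).

\bibitem{ms} E. Macr\`{\i} and P. Stellari: {\it Infinitesimal derived Torelli theorem for K3 surfaces}. Int. Math. Res. Not. (2009).

\bibitem{na} M. S. Narasimhan: {\it Derived categories of moduli spaces of vector bundles on curves}. J. Geom. Phys. 122 (2017).

\bibitem{nr} M. S. Narasimhan and S. Ramanan: {\it Deformations of the moduli space of vector bundles over an algebraic curve}. Ann. of Math. 101 (1975).

\bibitem{or} D. O. Orlov: {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}. Izv. Math. 66 (2002).

\bibitem{to} Y. Toda: {\it Deformations and Fourier--Mukai transforms}. J. Differential Geom. 81 (2009).

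\end{thebibliography}

\end{document}
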